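\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}

\begin{document}

\begin{center}
{\Large\bf Two-term relative cluster tilting subcategories,\\[1mm] gradings and deformed $g$-vector fans}
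\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a rigid subcategory $\R$ of a triangulated category which is generated by one object under an automorphism, and the associated graded finite-dimensional algebra $A$. By evaluating the index at a real number $t>0$, we arrange the invariant two-term $\R[1]$-rigid subcategories in a simplicial fan $\Sigma_t$. For $t=1$ it is the $g$-vector fan of $A$. Its face poset and its completeness do not depend on $t$. Our main result shows that its density does. As $t$ leaves $1$, the wall of a stable module can open into a region that the fan avoids. To first order the width of this region is an integer, which we compute, and which is zero exactly when the module is gradable. We do not settle Demonet's conjecture, which motivated this work.\\[2mm]
\textbf{Key words:} $\R[1]$-rigid subcategories; two-term silting complexes; $g$-vector fans; gradings; stable modules.\\[2mm]
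\textbf{2020 Mathematics Subject Classification:} 16G20, 16W50, 18G80.
\end{abstract}

\section{Introduction}

Adachi, Iyama and Reiten \cite{AIR} identified support $\tau$-tilting modules with two-term silting complexes and, over $2$-Calabi-Yau tilted algebras, with cluster tilting objects. These bijections were extended in \cite{IJY,YZ,YZZ,FGL}, and Zhou and Zhu \cite{ZZ} unified them. For any rigid subcategory $\R$ of a triangulated category $\C$, they matched the two-term $\R[1]$-rigid subcategories of $\C$ with the $\tau$-rigid pairs of $\mathsf{mod}\,\R$.

When $\R$ has an additive generator with endomorphism algebra $A$, the indices of these subcategories span the cones of a fan, the $g$-vector fan of $A$ \cite{DIJ}. A central problem is to describe the part of space that this fan misses. Asai \cite{As} proved that the fan is complete if and only if $A$ is $\tau$-tilting finite. Plamondon and Yurikusa \cite{PY} proved that it is dense if $A$ is tame. Demonet \cite[Question 3.49]{De} asked whether a fan containing all lattice points must be complete. By Mousavand and Paquette \cite{MP}, a positive answer implies the second brick-Brauer--Thrall conjecture.

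We have not been able to answer Demonet's question, and this paper proves no new case of it. We study a related question: how much of the missed region is forced by the combinatorics of mutation, and how much depends on the particular integral realization? The theory of \cite{ZZ} allows $\R$ to have infinitely many indecomposable objects, and this provides other realizations.

Let $\sh1$ be a triangle automorphism of $\C$, and let $R=R_1\oplus\cdots\oplus R_n$ be an object such that the $R_i\sh j$ are indecomposable and pairwise non-isomorphic. Assume that $\R=\add\{R\sh j\mid j\in\Z\}$ is rigid and that the graded algebra $A=\bigoplus_j\Hom_\C(R\sh j,R)$ is finite-dimensional. Every basic $\Z$-graded finite-dimensional algebra occurs, with $\C$ its bounded homotopy category of graded projectives. For $t>0$, put $[R_i\sh j]_t=t^{-j}e_i\in\Real^n$ and extend additively. For a triangle $R''\to R'\to X\to R''[1]$ with $R',R''\in\R$, put
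$$g_t(X)=[R']_t-[R'']_t .$$
In Section 2 we translate this setting into module theory. In Section 3 we prove the following.

\begin{thm}\label{A} (see Proposition \ref{dictionary} and Theorem \ref{fan})
Let $t>0$. The cones spanned by $g_t(\mathscr X)$, where $\mathscr X$ runs through the $\sh1$-invariant two-term $\R[1]$-rigid subcategories of $\C$, form a simplicial fan $\Sigma_t$. Its face poset is that of the $g$-vector fan $\Sigma_1$ of $A$, and its maximal cones correspond to the weak $\R[1]$-cluster tilting subcategories among them. It is complete if and only if $A$ is $\tau$-tilting finite.
\end{thm}

Let $\theta\in\Z^n$, and let $B$ be a $\theta$-stable $A$-module. Placing a copy of $B$ in each degree gives a graded module $\wh B$. Call a graded submodule or quotient of $\wh B$ \emph{upper} if it is zero in all sufficiently low degrees and equals $B$ in all sufficiently high degrees. Since $\theta(B)=0$, the weight $\theta$ has a well-defined value on such a module. Set
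$$\alpha=\sup\{\theta(L)\mid L\text{ an upper submodule}\},\qquad
\omega=\inf\{\theta(N)\mid N\text{ an upper quotient}\}.$$
The main result, proved in Section 4, is the following.

\begin{thm}\label{B} (see Theorem \ref{gap})
The numbers $\alpha$ and $\omega$ are integers with $\alpha\le\omega$, and $\alpha=\omega$ if and only if $B$ is gradable. For every compact interval $J\subset(\alpha,\omega)$ there is $\varepsilon>0$ such that, for $0<|t-1|<\varepsilon$, the closure of the support of $\Sigma_t$ is disjoint from
$$\Big\{\eta\in\Real^n\ \Big|\ \|\eta-\theta\|<\varepsilon,\ \ \frac{\eta(B)}{t-1}\in J\Big\}.$$
\end{thm}

We also show that $[\alpha,\omega]$ is exactly the first-order size of the obstruction given by $\wh B$. In particular, one non-gradable stable module prevents $\Sigma_t$ from being dense for all $t\ne1$ near $1$, even when $A$ is tame. In Section 5 we give examples and an application to graded Cartan matrices.

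The proof of Theorem \ref{A} adapts the numerical description of torsion classes in \cite{BST,Yu,As}, and its last assertion follows the idea of \cite[Theorem 4.7]{As}. The proof of Theorem \ref{B} uses a twisted form of King's moment map equation \cite{Ki} and the convexity method of Kempf and Ness \cite{KN}. The closest precedent for the phenomenon that we know concerns the $q$-rational numbers of Morier-Genoud and Ovsienko \cite{MO}. Bapat, Becker and Licata \cite{BBL} showed that for real $q\neq1$ each rational number opens into an interval, with a left and a right $q$-deformation as its ends. For graded deformations of Weyl group actions see \cite{FM}, and for a different real deformation of $g$-vector fans see \cite{AY}.

The following conventions are in force throughout. The ground field is $\mathbb C$, and $\C$ is Hom-finite and Krull-Schmidt. Subcategories are full and closed under finite direct sums and summands. We write $A=\mathbb CQ/I$, where $Q$ has vertices $1,\dots,n$, each arrow $a\colon s(a)\to e(a)$ has a degree $d(a)\in\Z$, and $I$ is admissible and homogeneous. Modules are representations $M=(M_i,M_a)$ of $(Q,I)$. They are finite-dimensional, except for $\wh B$ and its subquotients. In a graded module, $M_a$ maps $M_{s(a),j}$ to $M_{e(a),j+d(a)}$, and $M\sh m_{i,j}=M_{i,j-m}$. The projective $P_i$ is generated in degree $0$. For $\theta\in\Real^n$ we put
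$$\theta(M)=\sum_i\theta_i\dim M_i,\qquad \theta_t(M)=\sum_{i,j}\theta_i\,t^j\dim M_{i,j},$$
the second for graded $M$. A module $B\neq0$ is \emph{$\theta$-stable} if $\theta(B)=0$ and $\theta(L)<0$ for all submodules $0\ne L\subsetneq B$. In that case $\End(B)=\mathbb C$.

\section{Relative rigid subcategories and graded presilting complexes}

Recall from \cite{ZZ} that a subcategory $\mathscr X\subseteq\R*\R[1]$ is \emph{two-term $\R[1]$-rigid} if no nonzero morphism from $\mathscr X$ to $\mathscr X[1]$ factors through $\R[1]$. It is \emph{two-term weak $\R[1]$-cluster tilting} if $\R\subseteq\mathscr X[-1]*\mathscr X$ and $\mathscr X$ consists of exactly those $M\in\R*\R[1]$ for which all morphisms $M\to\mathscr X[1]$ and $\mathscr X\to M[1]$ factoring through $\R[1]$ vanish. The aim of this section is to compare the invariant ones with ungraded presilting complexes. We begin with a well-known criterion.

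\begin{lem}\label{gradable}
A module $M$ is gradable if and only if there are $D_i\in\End_{\mathbb C}(M_i)$ with
$$D_{e(a)}M_a-M_aD_{s(a)}=d(a)M_a\quad\text{for all arrows }a.$$
In particular, $M$ is gradable if $\Ext^1_A(M,M)=0$.
\end{lem}

\begin{proof}
A grading gives the operators which multiply by the degree. Conversely, $M_a$ maps the generalized $c$-eigenspace of $D_{s(a)}$ into the generalized $(c+d(a))$-eigenspace of $D_{e(a)}$. Choosing representatives of $\mathbb C/\Z$ gives a grading.

Since $I$ is homogeneous, the matrices $\left(\begin{smallmatrix}M_a&d(a)M_a\\0&M_a\end{smallmatrix}\right)$ define a self-extension of $M$. A splitting provides the $D_i$.
\end{proof}

A finite-dimensional $\Z$-graded algebra whose degree zero part is local is itself local \cite{GG}. Hence forgetting the grading preserves indecomposability of modules and of perfect complexes. Two gradings of an indecomposable object differ, up to isomorphism, by a shift, because some homogeneous component of the identity map between them is invertible.

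An indecomposable two-term presilting complex over $A$ is either some $P_i[1]$ or the minimal projective presentation of a $\tau$-rigid module \cite[Theorem 3.2]{AIR}. Such a module has no self-extensions. By Lemma \ref{gradable}, the complex therefore has a grading, unique up to shift.

\begin{prop}\label{dictionary}
Taking $\R$-presentations and forgetting the grading gives a bijection from the first of the following sets to the second:
\begin{itemize}
\item[\rm(I)] $\sh1$-invariant two-term $\R[1]$-rigid subcategories of $\C$;
\item[\rm(II)] isomorphism classes of basic two-term presilting complexes over $A$.
\end{itemize}
Under it, weak $\R[1]$-cluster tilting subcategories correspond to silting complexes.
\end{prop}

\begin{proof}
Identify $\R$ with the category of graded projective $A$-modules. By \cite[Theorem 1.1]{ZZ}, two-term $\R[1]$-rigid subcategories correspond to $\tau$-rigid pairs of $\mathsf{mod}\,\R$, and weak $\R[1]$-cluster tilting ones to support $\tau$-tilting pairs. By \cite[Theorem 3.3]{IJY}, these correspond to two-term presilting, respectively silting, subcategories of $K^b(\R)$. Both bijections commute with $\sh1$.

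For graded complexes we have $\Hom(X,Y[1])=\bigoplus_m\Hom_{\rm gr}(X\sh m,Y[1])$. Together with the remarks above, this identifies the invariant two-term presilting subcategories with the set (II).

If the shifts of $T$ generate $K^b(\R)$, then $T$ generates the ungraded perfect complexes. Conversely, let $T$ be two-term silting. A homogeneous basis of $\Hom(A,T)$ gives a graded map $A\to T'$ which is a left $\add T$-approximation. Its cone lies in $\add T$ \cite[Proposition 2.23]{AI}. By uniqueness of gradings, the cone is a sum of shifts of summands of $T$. So the shifts of $T$ generate $K^b(\R)$.
\end{proof}

From now on, \emph{presilting} and \emph{silting} mean basic two-term presilting and silting complexes over $A$. We fix a grading on each indecomposable summand. The $t$-index of the introduction becomes $g_t(X)=[X^0]_t-[X^{-1}]_t$, where $[P_i\sh j]_t=t^{-j}e_i$. Shifting the grading multiplies $g_t(X)$ by a positive number.

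\begin{lem}\label{pairing}
Let $X$ be a graded two-term complex of projectives and $\theta=g_t(X)$. For every graded module $M$,
$$\theta_t(M)=\sum_{m\in\Z}t^m\big(\dim\Hom_{\rm gr}(X\sh m,M)-\dim\Hom_{\rm gr}(X\sh m,M[1])\big).$$
\end{lem}

\begin{proof}
The bracket is equal to $\dim\Hom_{\rm gr}(X^0\sh m,M)-\dim\Hom_{\rm gr}(X^{-1}\sh m,M)$. So it suffices to treat $X=P_i\sh j$, where both sides are $\sum_l t^{l-j}\dim M_{i,l}$.
\end{proof}

Let $\nu$ be the Nakayama functor. For $X$ presilting, put $H(X)=H^0(X)$ and $H'(X)=H^{-1}(\nu X)$. Both are graded modules. Put
\begin{align*}
\T(X)&=\Fac H(X),&\overline\F(X)&=\{M\mid\Hom(X,M)=0\},\\
\overline\T(X)&=\{M\mid\Hom(X,M[1])=0\},&\F(X)&=\Sub H'(X).
\end{align*}
We use the following facts from \cite[Sections 2 and 3]{AIR} and \cite[Section 3]{As}.
\begin{itemize}
\item[(F1)] $(\T(X),\overline\F(X))$ and $(\overline\T(X),\F(X))$ are torsion pairs with $\T(X)\subseteq\overline\T(X)$ and $\F(X)\subseteq\overline\F(X)$. They coincide if $X$ is silting.
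\item[(F2)] $\Hom(X,M[1])$ is dual to $\Hom(M,H'(X))$, and $\Hom(X,Y[1])\cong\Hom(X,H(Y)[1])$ for two-term $Y$.
\item[(F3)] Every presilting complex is a summand of a silting complex, called a \emph{completion} of it. Silting complexes have $n$ indecomposable summands. A presilting complex with $n-1$ summands has exactly two completions.
\end{itemize}
The algebra $A$ is \emph{$\tau$-tilting finite} if it has only finitely many silting complexes.

\section{The deformed fan of relative rigid subcategories}

Fix $t>0$. For a presilting complex $X$ with indecomposable summands $X_1,\dots,X_r$, let
$$C_t(X)=\sum_l\Real_{\ge0}\,g_t(X_l),\qquad C_t^\circ(X)=\sum_l\Real_{>0}\,g_t(X_l),$$
with $C_t^\circ(0)=\{0\}$. Let $\Sigma_t$ be the set of all cones $C_t(X)$, and $|\Sigma_t|$ their union. In this section we prove the following.

\begin{thm}\label{fan}
\begin{itemize}
\item[\rm(a)] The vectors $g_t(X_1),\dots,g_t(X_r)$ are linearly independent, and the sets $C_t^\circ(X)$ are pairwise disjoint. Thus $\Sigma_t$ is a simplicial fan whose face poset is the poset of presilting complexes.
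\item[\rm(b)] $|\Sigma_t|=\Real^n$ if and only if $A$ is $\tau$-tilting finite.
\end{itemize}
\end{thm}

Two lemmas prepare the proof.

\begin{lem}\label{numerical}
Let $\theta\in C_t^\circ(X)$, and let $M$ be a graded module.
\begin{itemize}
\item[\rm(a)] $M\in\T(X)$ if and only if $\theta_t(N)>0$ for all nonzero graded quotients $N$ of $M$.
\item[\rm(b)] $M\in\F(X)$ if and only if $\theta_t(L)<0$ for all nonzero graded submodules $L$ of $M$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{pairing}, $\theta_t\ge0$ on graded modules in $\overline\T(X)$, and $\theta_t\le0$ on graded modules in $\overline\F(X)$. A nonzero $N\in\T(X)$ has $\Hom(X,N)\ne0$, so $\theta_t(N)>0$. A nonzero $L\in\F(X)$ has $\Hom(X,L[1])\ne0$ by (F2), so $\theta_t(L)<0$. This proves both ``only if'' parts.

The torsion submodules of $M$ for the two torsion pairs are the trace of $H(X)$ and the intersection of the kernels of all maps to $H'(X)$. Both are graded, since Hom spaces are spanned by homogeneous maps. So if $M\notin\T(X)$, then $M$ has a nonzero graded quotient in $\overline\F(X)$. If $M\notin\F(X)$, then $M$ has a nonzero graded submodule in $\overline\T(X)$. This proves the converses.
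\end{proof}

Let $U_t(X)$ be the set of all $\theta$ such that $\theta_t$ is positive on the nonzero graded quotients of $H(X)$ and negative on the nonzero graded submodules of $H'(X)$. These are finitely many strict linear inequalities, so $U_t(X)$ is open. It contains $C_t^\circ(X)$ by Lemma \ref{numerical}.

\begin{lem}\label{summand}
If $U_t(X)$ meets $C_t^\circ(Y)$, then $X$ is a direct summand of $Y$.
\end{lem}

\begin{proof}
Lemma \ref{numerical} gives $H(X)\in\T(Y)$ and $H'(X)\in\F(Y)$. Let $T$ be any completion of $Y$. Then $H(X)\in\T(T)$ and $H'(X)\in\F(T)$. By (F1) and (F2), we get $\Hom(T,X[1])=0=\Hom(X,T[1])$. Hence $X\in\add T$ by (F3).

Again by (F3), a summand of $T$ outside $Y$ can be exchanged to give another completion of $Y$. So the only summands common to all completions are those of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fan}]
(a) If $C_t^\circ(X)$ meets $C_t^\circ(Y)$, then Lemma \ref{summand}, applied in both directions, gives $X\cong Y$. A nontrivial linear relation among the $g_t(X_l)$ would give a common point of $C_t^\circ(X')$ and $C_t^\circ(X'')$ for two different summands $X',X''$ of $X$. So there is no such relation.

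(b) \textbf{Step 1:} A finite $\Sigma_t$ is complete.

This is clear for $n=1$, so let $n\ge2$. The set $|\Sigma_t|$ is closed. Each cone of dimension $n-1$ lies in two maximal cones, and these lie on opposite sides of it by (a). Let $\Omega$ be the complement of the cones of dimension at most $n-2$. Then $|\Sigma_t|\cap\Omega$ is nonempty, open and closed in $\Omega$. Since $\Omega$ is connected and dense, $|\Sigma_t|=\Real^n$.

\textbf{Step 2:} A complete $\Sigma_t$ is finite.

Suppose not, and let $X$ be maximal among the presilting complexes with infinitely many completions. Let $\pi$ be the projection of $\Real^n$ modulo the span of $C_t(X)$. By completeness and Lemma \ref{summand}, the open set $U_t(X)$ is covered by the sets $C_t^\circ(Y)$ with $X$ a summand of $Y$. Since $\pi U_t(X)$ is a neighbourhood of $0$, the images of these sets cover the quotient space.

Choose distinct completions $T_m$ of $X$, and $\theta_m\in C_t^\circ(T_m)$ with $\|\pi\theta_m\|=1$. After passing to a subsequence, $\pi\theta_m$ converges to $\pi\theta$, where $\theta\in C_t^\circ(Y)$ and $X$ is a proper summand of $Y$. Choose $\eta_m\to\theta$ with $\pi\eta_m=\pi\theta_m$. For large $m$ we have $\eta_m\in U_t(Y)$. Hence $\eta_m\in C_t^\circ(Y_m)$ for some $Y_m$ having $Y$ as a summand.

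There are $x,x'\in C_t(X)$ with $\eta_m+x=\theta_m+x'$. This point lies in $C_t^\circ(Y_m)\cap C_t^\circ(T_m)$, so $Y_m\cong T_m$. Thus $Y$ has infinitely many completions, contrary to the choice of $X$.
\end{proof}

\section{Stable modules and gaps in the deformed fan}

For a module $B$, let $\wh B$ be the graded module with $\wh B_{i,j}=B_i$ for all $j$, where $a$ acts as $B_a$ from degree $j$ to degree $j+d(a)$. We write $N_j$ for the degree $j$ part of a graded subquotient $N$.

\begin{defn}
Let $\Theta_t(B)$ be the set of $\eta\in\Real^n$ such that $\eta_t(L)\le0$ for every finite-dimensional graded submodule $L$ of $\wh B$, and $\eta_t(N)\ge0$ for every finite-dimensional graded quotient $N$ of $\wh B$.
\end{defn}

\begin{prop}\label{obstruction}
If $B\ne0$, the interior of $\Theta_t(B)$ is disjoint from the closure of $|\Sigma_t|$.
\end{prop}

\begin{proof}
The sets $C_t^\circ(T)$ with $T$ silting have dense union in $|\Sigma_t|$. So it suffices to show that no $\eta\in C_t^\circ(T)$ lies in $\Theta_t(B)$. By (F1), there is a nonzero map $f\colon H(T)\to B$ or a nonzero map $f\colon B\to H'(T)$.

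In the first case, restricting $f$ to each homogeneous component gives a nonzero graded map $H(T)\to\wh B$. Its image has $\eta_t>0$ by Lemma \ref{numerical}(a).

In the second case, composing $f$ with the projections to the homogeneous components gives a nonzero graded map $\wh B\to H'(T)$. Its image has $\eta_t<0$ by Lemma \ref{numerical}(b).
\end{proof}

For the rest of this section, let $\theta\in\Z^n$ and let $B$ be $\theta$-stable. For an upper submodule or quotient $N$ of $\wh B$, put $\theta(N)=\sum_j\theta(N_j)$, which is a finite sum. Since $A$ is finite-dimensional, the submodule generated by $\wh B_{\ge0}$ is upper, and so is the quotient by the submodule generated by $\wh B_{\le0}$. Define $\alpha$ and $\omega$ as in the introduction. The main result is the following.

\begin{thm}\label{gap}
\begin{itemize}
\item[\rm(a)] $\alpha$ and $\omega$ are integers with $\alpha\le\omega$. Equality holds if and only if $B$ is gradable.
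\item[\rm(b)] Let $\alpha<s<\omega$. There is $\varepsilon>0$ such that $\eta\in\Theta_t(B)$ whenever
$$0<|t-1|<\varepsilon,\qquad\|\eta-\theta\|<\varepsilon,\qquad\Big|\frac{\eta(B)}{t-1}-s\Big|<\varepsilon .$$
\item[\rm(c)] Suppose that $1\ne t_m\to1$, that $\Theta_{t_m}(B)\ni\eta^m\to\theta$, and that $\eta^m(B)/(t_m-1)\to s$. Then $\alpha\le s\le\omega$.
\end{itemize}
\end{thm}

For fixed $t$, the conditions on $\eta$ in (b) are open. So Theorem \ref{B} follows from Proposition \ref{obstruction} by covering $J$ with finitely many intervals from (b). We also obtain the following consequence.

\begin{cor}\label{dense}
Suppose that $A$ has a stable module which is not gradable. Then there is $c>0$ such that, for all $t$ near $1$, the complement of the closure of $|\Sigma_t|$ meets the unit ball in a set of volume at least $c|t-1|$. In particular, $\Sigma_t$ is not dense for $t\neq1$ near $1$.
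\end{cor}

\begin{proof}
Stability is an open condition in the rational hyperplane $\{\theta\mid\theta(B)=0\}$, so the weight may be taken integral. The set in Theorem \ref{gap}(b) is the intersection of a fixed ball around $\theta$ with a slab. The width of the slab is proportional to $|t-1|$, and its distance from $\theta$ is $O(|t-1|)$. Now apply Proposition \ref{obstruction} and rescale.
\end{proof}

The proof of Theorem \ref{gap} needs some notation and three lemmas. Choose Hermitian inner products on the spaces $V_i=B_i$, and use the norm $\|f\|^2=\tr(ff^*)$ on linear maps. For a module structure $y=(y_a)$ on $V$, define
$$\mu_t(y)_i=\sum_{s(a)=i}t^{d(a)}y_a^*y_a-\sum_{e(a)=i}y_ay_a^*,\qquad m(y)=\sum_ad(a)\|y_a\|^2 .$$
For $\eta\in\Real^n$, the equation $\mu_t(y)=\eta$ means that $\mu_t(y)_i=\eta_i\,\mathrm{id}_{V_i}$ for all $i$.

Given a graded submodule of $\wh y$, let $p_{i,j}$ be the orthogonal projection onto its $(i,j)$ component. Given a graded quotient, let $p_{i,j}$ be the orthogonal projection onto the orthogonal complement of the corresponding component of the kernel. For an arrow $a$ and $j\in\Z$, abbreviate $p=p_{s(a),j}$ and $p'=p_{e(a),j+d(a)}$, and put
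$$\Delta_{a,j}=\|y_ap\|^2-\|p'y_a\|^2=\|(1-p')y_ap\|^2-\|p'y_a(1-p)\|^2 .$$
For a submodule, $(1-p')y_ap=0$, so $\Delta_{a,j}\le0$. For a quotient, $p'y_a(1-p)=0$, so $\Delta_{a,j}\ge0$. In both cases, $\Delta_{a,j}=0$ if and only if $y_ap=p'y_a$.

\begin{lem}\label{certificate}
If $\mu_t(y)=\eta$, then $\eta\in\Theta_t(y)$.
\end{lem}

\begin{proof}
For a finite-dimensional graded submodule or quotient $N$ of $\wh y$, almost all $p_{i,j}$ vanish, and
$$\eta_t(N)=\sum_{i,j}t^j\tr\big(p_{i,j}\,\mu_t(y)_i\big)=\sum_{a,j}t^{j+d(a)}\Delta_{a,j}.$$
This has the required sign in both cases.
\end{proof}

\begin{lem}\label{upper}
Suppose that $\mu_1(y)=\theta$. Then $\theta(L)\le m(y)\le\theta(N)$ for every upper submodule $L$ and every upper quotient $N$ of $\wh y$. If equality holds for some $L$ or $N$, then $y$ is gradable.
\end{lem}

\begin{proof}
Here $p_{i,j}=0$ for $j\ll0$ and $p_{i,j}=1$ for $j\gg0$. Hence
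\begin{equation}\label{telescope}
\sum_j(p_{i,j+d}-p_{i,j})=d\cdot\mathrm{id}_{V_i}\qquad\text{for all }d\in\Z.
\end{equation}
The value of $\theta$ on the given submodule or quotient is therefore
$$\sum_a\sum_j\big(\|y_ap_{s(a),j}\|^2-\|p_{e(a),j}y_a\|^2\big)=m(y)+\sum_{a,j}\Delta_{a,j}.$$
The inequalities follow.

In the case of equality, $y_ap_{s(a),j}=p_{e(a),j+d(a)}y_a$ for all $a$ and $j$. Put $D_i=\sum_j(\mathbf 1_{j\ge0}-p_{i,j})$, a finite sum. Then $D_{e(a)}y_a-y_aD_{s(a)}=d(a)y_a$ by (\ref{telescope}), and Lemma \ref{gradable} applies.
\end{proof}

Let $\mathfrak h$ be the real vector space of tuples $h=(h_i)$ of Hermitian operators on the $V_i$. Let $\mathfrak h_0$ be the subspace where $\tr h=\sum_i\tr h_i$ vanishes, and let $E=\mathfrak h_0\times\Real$. For $\xi=(h,\sigma)\in E$, put
$$y^\xi_a=e^{\sigma d(a)}\,e^{h_{e(a)}}\,y_a\,e^{-h_{s(a)}},\qquad
(\xi\cdot y)_a=\sigma d(a)y_a+h_{e(a)}y_a-y_ah_{s(a)} .$$
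Since $I$ is homogeneous, $y^\xi$ is again an $A$-module. It is $\theta$-stable, or gradable, if and only if $y$ is. Moreover $\wh{y^\xi}\cong\wh y$, by the map which is $e^{\sigma j}e^{h_i}$ on the $(i,j)$ component.

The operator $y\mapsto\xi\cdot y$ is self-adjoint, its exponential is $y\mapsto y^\xi$, and
\begin{equation}\label{moment}
\langle\xi\cdot y,y\rangle=-\tr\big(h\,\mu_1(y)\big)+\sigma\,m(y).
\end{equation}

\begin{lem}\label{existence}
\begin{itemize}
\item[\rm(a)] There is $\xi\in E$ with $\mu_1(B^\xi)=\theta$.
\item[\rm(b)] If $\alpha<s<\omega$, then $\xi$ can be chosen so that also $m(B^\xi)=s$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is King's theorem \cite{Ki}, and we prove it together with (b). Put
$$\ell(h,\sigma)=\sum_i\theta_i\tr h_i-s\sigma,\qquad f(\xi)=\tfrac12\|B^\xi\|^2+\ell(\xi).$$
For (a), restrict to $\sigma=0$ throughout.

\textbf{Step 1:} The function $f$ attains its minimum.

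Write $B=\sum_cB^{(c)}$ for the decomposition of the tuple $(B_a)$ into eigenvectors of $\xi$. Then
$$f(r\xi)=\tfrac12\sum_ce^{2rc}\|B^{(c)}\|^2+r\ell(\xi),$$
which is convex in $r$. Suppose that the set $\{f\le f(0)\}$ is unbounded. By this convexity and compactness of the unit sphere, there is $\xi=(h,\sigma)\ne0$ with $f(r\xi)\le f(0)$ for all $r\ge0$. It follows that $B^{(c)}=0$ for $c>0$, and that $\ell(\xi)\le0$.

Let $F^u\subseteq V$ be the sum of the eigenspaces of $h$ with eigenvalue at most $u$. The first condition says that $B_aF^u\subseteq F^{u-\sigma d(a)}$. So for each $u$ we have a graded submodule $L^u$ of $\wh B$ with $L^u_j=F^{u-\sigma j}$. Since $\theta(B)=0$,
$$\ell(\xi)=-\int_{\Real}\theta(F^u)\,du-s\sigma .$$
There are three cases.
\begin{itemize}
\item If $\sigma=0$, the $F^u$ are submodules of $B$. As $h$ is nonzero and has trace zero, they are proper and nonzero for $u$ in some interval. Stability gives $\ell(\xi)>0$.
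\item If $\sigma<0$, each $L^u$ is an upper submodule. The integral equals $\int_0^{|\sigma|}\theta(L^u)\,du$, so $\ell(\xi)\ge|\sigma|(s-\alpha)>0$.
\item If $\sigma>0$, each $\wh B/L^u$ is an upper quotient. The integral equals $-\int_0^\sigma\theta(\wh B/L^u)\,du$, so $\ell(\xi)\ge\sigma(\omega-s)>0$.
\end{itemize}
Each case contradicts $\ell(\xi)\le0$. So $\{f\le f(0)\}$ is compact.

\textbf{Step 2:} A minimum point solves the equations.

Let $\xi_0=(h^0,\sigma_0)$ be a minimum point, and put $y=B^{\xi_0}$. For $\xi=(h,\sigma)$, write $e^{h_i}e^{h^0_i}=u_ie^{h'_i}$ with $u_i$ unitary and $h'_i$ Hermitian. Then $\tr h'_i=\tr h_i+\tr h^0_i$, and therefore
$$\tfrac12\|y^\xi\|^2+\ell(\xi)+\ell(\xi_0)=f(h',\sigma+\sigma_0)\ge f(\xi_0).$$
Differentiating at $\xi=0$ gives $\langle\xi\cdot y,y\rangle+\ell(\xi)=0$ for all admissible $\xi$. By (\ref{moment}), $\mu_1(y)-\theta$ is orthogonal to $\mathfrak h_0$, and in case (b) we have $m(y)=s$. Both $\mu_1(y)$ and $\theta$ have trace zero, so $\mu_1(y)=\theta$.
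\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
(a) Take $y=B^\xi$ as in Lemma \ref{existence}(a). Lemma \ref{upper} gives $\alpha\le m(y)\le\omega$. Hence $\alpha$ and $\omega$ are attained and are integers. If $B$ is not gradable, both inequalities are strict by the same lemma.

If $B$ is graded, then $\wh B\cong\bigoplus_{k\in\Z}B\sh k$. The summand $\bigoplus_{k\ge0}B\sh k$ is both an upper submodule and an upper quotient, so $\alpha\ge\omega$.

(b) By (a), $B$ is not gradable. Take $y=B^\xi$ as in Lemma \ref{existence}(b). Let $\mathrm{pr}\colon\mathfrak h\to\mathfrak h_0$ be the orthogonal projection. Put $[d]_t=(t^d-1)/(t-1)$, a Laurent polynomial in $t$ with $[d]_1=d$. Define $\Phi_t\colon E\to E$ by
$$\Phi_t(\xi)=\Big(-\mathrm{pr}\,\mu_t(y^\xi),\ \sum_a[d(a)]_t\,\|y^\xi_a\|^2\Big).$$
This map is smooth in $(t,\xi)$, and $\Phi_1(0)=(-\mathrm{pr}\,\theta,s)$. For $t\ne1$, its second component is $\tr\mu_t(y^\xi)/(t-1)$.

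\textbf{Step 1:} The differential of $\Phi_1$ at $0$ is invertible.

By (\ref{moment}), we have $\langle\Phi_1(\xi),\xi'\rangle=\langle\xi'\cdot y^\xi,y^\xi\rangle$ for the standard inner product on $E$. Differentiating gives
$$\langle d_0\Phi_1(\xi),\xi\rangle=2\|\xi\cdot y\|^2 .$$
Suppose that $\xi\cdot y=0$, with $\xi=(h,\sigma)$. If $\sigma\ne0$, the operators $-h_i/\sigma$ make $y$ gradable by Lemma \ref{gradable}, which is false. So $\sigma=0$, and $h$ is an endomorphism of the stable module $y$. It is then a scalar of trace zero, so $\xi=0$.

\textbf{Step 2:} The weights in (b) lie in $\Theta_t(B)$.

Apply the inverse function theorem to $(t,\xi)\mapsto(t,\Phi_t(\xi))$. It gives a neighbourhood $W$ of $(-\mathrm{pr}\,\theta,s)$ which lies in the image of $\Phi_t$ for all $t$ near $1$. If $\varepsilon$ is small and $t,\eta$ are as in (b), then
$$\Big(-\mathrm{pr}\,\eta,\ \frac{\eta(B)}{t-1}\Big)\in W .$$
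So for some $\xi$, the tuples $\mu_t(y^\xi)$ and $\eta$ have the same projection to $\mathfrak h_0$ and the same trace $\eta(B)$. Thus $\mu_t(y^\xi)=\eta$. By Lemma \ref{certificate}, $\eta\in\Theta_t(y^\xi)=\Theta_t(B)$.

(c) Let $\eta\in\Theta_t(B)$ with $t<1$. The series $\eta_t$ converges on graded subquotients of $\wh B$ that vanish in low degrees. We claim that the defining inequalities of $\Theta_t(B)$ extend to these. For a submodule $L$, use the submodule generated by $L_{\le k}$. For a quotient $N$, divide by the submodule generated by $N_{\ge k}$. The resulting modules are finite-dimensional and agree with the given ones in degrees at most $k-c$, for a constant $c$. Letting $k\to\infty$ proves the claim. For $t>1$, the same argument applies to subquotients that vanish in high degrees.

We may assume that all $t_m<1$ or that all $t_m>1$. In the first case, an upper submodule or quotient $N$ satisfies
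$$\eta^m_{t_m}(N)=\sum_jt_m^j\big(\eta^m(N_j)-\mathbf 1_{j\ge0}\,\eta^m(B)\big)+\frac{\eta^m(B)}{1-t_m}\ \longrightarrow\ \theta(N)-s,$$
since the sum has a fixed finite range. The claim gives $\alpha\le s\le\omega$.

In the second case, replace an upper submodule $N$ by its cokernel, and an upper quotient $N$ by its kernel. As $\sum_{j<0}t^j=1/(t-1)$, the corresponding values tend to $s-\theta(N)$. The claim again gives $\alpha\le s\le\omega$.
\end{proof}

\section{Examples and graded Cartan matrices}

\begin{exm}
Let $A$ be the path algebra of the Kronecker quiver, with arrows $a,b\colon1\to2$ of degrees $0$ and $1$. Apart from $P_2$ and $P_1[1]$, the indecomposable presilting complexes are
$$X_k\colon\ \bigoplus_{j=1}^{k-1}P_2\sh j\to\bigoplus_{j=0}^{k-1}P_1\sh j\quad(k\ge1),\qquad
Y_k\colon\ \bigoplus_{j=0}^{k}P_2\sh j\to\bigoplus_{j=0}^{k-1}P_1\sh j\quad(k\ge0).$$
Put $u=t^{-1}$ and $[k]=1+u+\dots+u^{k-1}$. Then
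$$g_t(X_k)=([k],-u[k-1]),\qquad g_t(Y_k)=([k],-[k+1]).$$
The ratios $-\eta_2/\eta_1$ for these vectors tend to $\min(1,u)$ and $\max(1,u)$ respectively. So $\Sigma_t$ misses exactly the nonzero points of the cone spanned by $(1,-1)$ and $(1,-t^{-1})$.

Now let $\theta=(1,-1)$, and let $B$ have dimension vector $(1,1)$ with both arrows nonzero. Then $\alpha=0$ and $\omega=1$. On the segment between the two rays above, $\eta(B)/(t-1)$ runs from $0$ to $t^{-1}$. Thus the width in Theorem \ref{B} cannot be improved.
\end{exm}

\begin{exm}
Let $A$ be a graded special biserial algebra. Suppose that it has a stable band module $B$ whose band has nonzero degree, where inverse arrows count negatively. Rescaling each arrow $a$ by $\lambda^{d(a)}$ changes the parameter of $B$ for general $\lambda$. It does not change the isomorphism class of a graded module, so $B$ is not gradable. The fan $\Sigma_1$ is dense by \cite{PY}, since $A$ is tame. By Corollary \ref{dense}, $\Sigma_t$ is not dense for any other $t$ near $1$.
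\end{exm}

Finally, completeness of all the fans $\Sigma_t$ restricts the graded Cartan matrix
$$C_A(t)=\Big(\sum_kt^k\dim(P_j)_{i,k}\Big)_{i,j}.$$
For $t=1$ the following is known; see \cite{Hi}.

\begin{cor}
If $A$ is symmetric and $\tau$-tilting finite, then $\det C_A(t)\ne0$ for all $t>0$.
\end{cor}

\begin{proof}
Otherwise there is $\theta\ne0$ such that $\theta_t$ vanishes on all graded projective modules. By Theorem \ref{fan}, $\theta\in C_t^\circ(X)$ for some $X\ne0$. The exact sequence
$$0\to H^{-1}(X)\to X^{-1}\to X^0\to H^0(X)\to0$$
gives $\theta_t(H^0(X))=\theta_t(H^{-1}(X))$.

We have $H^0(X)\in\T(X)$. Since $A$ is symmetric, we also have $H^{-1}(X)\cong H'(X)\in\F(X)$. These two modules are not both zero, which contradicts Lemma \ref{numerical}.
\end{proof}

This test is stronger than the one at $t=1$. Add a loop of degree $0$ at each vertex of the graded Kronecker quiver, factor out all paths of length two, and take the trivial extension with the dual grading. The resulting Cartan matrix is positive definite at $t=1$, but its determinant $14-t-t^{-1}$ has positive real zeros.

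\end{document}
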